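\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\title{Optimal decorrelation estimates for random Schr\"odinger operators in dimension one, and decorrelation at all energies for the Anderson model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\len}{len}

\begin{document}
\maketitle

\begin{abstract}
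For one-dimensional alloy-type and multimer operators, we prove that a box of length $l$ has an eigenvalue in each of $n$ separated sets $I_1,\dots,I_n$ with probability at most $Cl^n|I_1|\cdots|I_n|$. The estimate holds at all energies and needs neither localization nor a sign or covering condition on the single-site potential. The same method gives an optimal Minami estimate. For the Anderson model on $\Z^d$, we prove a decorrelation estimate at any two distinct energies, and deduce that the local statistics at distinct energies of the localized regime are independent.
\end{abstract}

\section{Introduction}
We start with an example. Take independent variables $(\omega_n)_{n\in\Z}$, uniform on $[0,1]$, put $q=\one_{[0,1/3)}-\one_{[1/3,2/3)}$, and let
\begin{equation}\label{example}
H_\omega=-\frac{d^2}{dx^2}+\sum_{n\in\Z}\omega_n\,q(x-n)\qquad\text{on }L^2(\R).
\end{equation}
We write $H_\omega(\Lambda)$ for the Dirichlet restriction to a box $\Lambda$, and $\cN_\Lambda(I)$ for the number of its eigenvalues in $I$. With $\Lambda_L=[-L,L]$, the integrated density of states is the almost sure limit $N(E)$ of $\cN_{\Lambda_L}((-\infty,E))/|\Lambda_L|$. The local statistics near $E$ are described by the point process
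\begin{equation}\label{Xi}
\Xi^E_L=\sum_{\lambda\in\sigma(H_\omega(\Lambda_L))}\delta_{|\Lambda_L|(\lambda-E)}.
\end{equation}

In the localized regime, Wegner and Minami estimates show that $\Xi_L^E$ is asymptotically Poisson. To show that $\Xi_L^F$ and $\Xi_L^G$ become independent when $F\neq G$, one needs a decorrelation estimate, introduced by Klopp \cite{K11}. For non-negative single-site potentials with a covering condition, Shirley \cite{S14} obtained
\begin{equation}\label{old}
\Pro\Big(\cN_{\Lambda_l}\big([F-\tfrac1L,F+\tfrac1L]\big)\neq0,\ \cN_{\Lambda_l}\big([G-\tfrac1L,G+\tfrac1L]\big)\neq0\Big)\leq C\frac{l^2}{L^{1+\gamma}}
\end{equation}
for some $\gamma>0$, in the localized regime and for $l\asymp L^\alpha$, $0<\alpha<1$. Independent events would give $\gamma=1$. We prove that this value is correct, with no logarithmic loss and for any number of energies. For \eqref{example}, whose single-site potential changes sign and does not cover the line, the result reads as follows.

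\begin{theo}\label{intro1}
Let $E_1,\dots,E_n$ be distinct real numbers. There is $C>0$ such that, for all sufficiently large $l$ and $L$, with no relation between them,
\[
\Pro\Big(\cN_{\Lambda_l}\big([E_j-\tfrac1L,E_j+\tfrac1L]\big)\neq0\text{ for all }j\Big)\leq C\Big(\frac lL\Big)^n .
\]
\end{theo}

For the Anderson model on $\Z^d$ with $d\geq2$, the decorrelation estimates of \cite{K11} require $|F-G|>2d$. By a second, independent argument we remove this restriction. The localization hypothesis (FM) below is stated in Section~\ref{secass}.

\begin{theo}\label{intro2}
Consider the Anderson model on $\Z^d$, $d\geq1$, with i.i.d.\ potential of bounded, compactly supported density. Let $E_1,\dots,E_n$ be distinct energies at which \textup{(FM)} holds and $N'(E_j)$ exists and is positive. Then $\Xi_L^{E_1},\dots,\Xi_L^{E_n}$ converge jointly in law to independent Poisson processes with intensities $N'(E_1),\dots,N'(E_n)$.
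\end{theo}

\section{Models and main results}
\subsection{Models}
All coefficients are real.

\paragraph{Continuous alloy-type models}
Let $W\in L^\infty(\R)$, and let $q\in L^\infty(\R)$ have compact support and not vanish almost everywhere. We set
\begin{equation}\label{cont}
H_\omega=-\frac{d^2}{dx^2}+W+\sum_{n\in\Z}\omega_n\,q(\cdot-n).
\end{equation}

\paragraph{Discrete alloy-type and multimer models}
Let $W$, $(b_x)$ and $(1/b_x)$ be bounded sequences. On $\ell^2(\Z)$ we set
\begin{equation}\label{disc}
(H_\omega u)(x)=b_{x+1}u(x+1)+b_xu(x-1)+\Big(W(x)+\sum_{n\in\Z}\omega_n\,q(x-N_0n)\Big)u(x).
\end{equation}
In the alloy-type case, $N_0=1$ and $q$ is any non-zero finitely supported sequence. In the multimer case, $N_0\geq2$ and $\supp q=\{0,\dots,N_0-1\}$.

The models \eqref{cont} and \eqref{disc} include all those of \cite{S14,S15}. No periodicity is required of $W$ or $b$.

\paragraph{Anderson models on graphs}
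Let $\Lambda$ be a finite set. Let $H_0$ be a symmetric matrix on $\ell^2(\Lambda)$, with entries of modulus at most $M$ and at most $D$ non-zero off-diagonal entries in each row. We set
\begin{equation}\label{graph}
H_\omega(\Lambda)=H_0+\operatorname{diag}(\omega_x)_{x\in\Lambda}.
\end{equation}
This covers the Anderson model on boxes of $\Z^d$, with Dirichlet or periodic boundary conditions. For discrete models $|\Lambda|$ is the cardinality of $\Lambda$, and on $\Z^d$ we take $\Lambda_L=[-L,L]^d\cap\Z^d$.

\subsection{Assumptions}\label{secass}
Our estimates use only the following hypothesis.

\medskip\noindent
\textbf{(R):} The variables $\omega_n$ are independent and have densities supported in $[-M,M]$. For \eqref{cont} and \eqref{disc}, these densities are uniformly bounded in $L^r$ for some $r>1$. For \eqref{graph}, they are bounded by $M$.

\medskip
Localization enters only in the application to spectral statistics. For each $L$, choose disjoint boxes $\Lambda^i\subset\Lambda_L$ such that the operators $H_\omega(\Lambda^i)$ are independent, $\min_i|\Lambda^i|\to\infty$ and $\max_i|\Lambda^i|/|\Lambda_L|\to0$. Define $\Xi_{L,i}^E$ as in \eqref{Xi} from the eigenvalues of $H_\omega(\Lambda^i)$, keeping the factor $|\Lambda_L|$. The consequence of localization that we need at an energy $E$ is the usual decoupling.

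\medskip\noindent
\textbf{(Dec):} For all $\varphi\in C_c(\R)$, $\ \Xi_L^E(\varphi)-\sum_i\Xi^E_{L,i}(\varphi)\to0$ in probability.

\medskip
For the Anderson model on $\Z^d$, it follows from the fractional moment bound.

\medskip\noindent
\textbf{(FM):} There are $s\in(0,1)$ and $C,c>0$ such that $\E|(H_\omega(\Lambda)-z)^{-1}(x,y)|^s\leq Ce^{-c|x-y|}$ for all boxes $\Lambda$, all $x,y\in\Lambda$ and all non-real $z$ near $E$.

\subsection{Main results}
\begin{theo}\label{main}
Consider \eqref{cont} or \eqref{disc} under \textup{(R)}. Let $K\subset\R$ be compact, $n\geq1$ and $\delta>0$. There exist $C$ and $l_0$ such that, for every interval $\Lambda$ with $|\Lambda|\geq l_0$ and all Borel sets $I_1,\dots,I_n\subset K$ at mutual distance at least $\delta$,
\begin{equation}\label{mainineq}
\Pro\big(\cN_\Lambda(I_j)\neq0\text{ for all }j\big)\leq\E\prod_{j=1}^n\cN_\Lambda(I_j)\leq C|\Lambda|^n\prod_{j=1}^n|I_j|.
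\end{equation}
\end{theo}

Theorem~\ref{intro1} is a special case, and $n=1$ is a Wegner estimate. For nearby energies we have the following generalized Minami estimate.

\begin{theo}\label{minami}
Consider \eqref{cont} or \eqref{disc} under \textup{(R)}, and let $K\subset\R$ be compact. There exist $C$ and $l_0$ such that, for $|\Lambda|\geq l_0$ and all intervals $I\subset J\subset K$,
\[
\E\big[\cN_\Lambda(I)\,(\cN_\Lambda(J)-1)\big]\leq C|\Lambda|^2|I||J|.
\]
\end{theo}

The next theorem holds in any dimension.

\begin{theo}\label{higher}
Consider \eqref{graph} under \textup{(R)}, and let $0<s<1/2$. There is $C=C(s,D,M)$ such that, for all intervals $I,J$ at distance at least $\delta>0$,
\[
\Pro\big(\cN_\Lambda(I)\neq0,\ \cN_\Lambda(J)\neq0\big)\leq C\,|\Lambda||I|\,\Big(\frac{|\Lambda||J|}{\delta}\Big)^{s}.
\]
\end{theo}

\begin{cor}\label{indep}
Consider \eqref{cont}, \eqref{disc} or the Anderson model on $\Z^d$, under \textup{(R)}. Suppose that \textup{(Dec)} holds at distinct energies $E_1,\dots,E_n$, with the same boxes $\Lambda^i$. If each $\Xi_L^{E_j}$ converges in law, then they converge jointly and the limits are independent.
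\end{cor}

\begin{rem}\label{sharp}\normalfont
The bound on the expectation in \eqref{mainineq} is sharp up to the constant. In an ergodic model, take disjoint compact intervals $K_j$ whose interiors have positive $dN$-measure. By Fatou's lemma, $\E\prod_j\cN_\Lambda(K_j)\geq c|\Lambda|^n$ for large boxes. Cut the $K_j$ into arbitrarily short intervals. By additivity, some choice of pieces $I_j\subset K_j$ satisfies $\E\prod_j\cN_\Lambda(I_j)\geq c'|\Lambda|^n\prod_j|I_j|$.

The condition $|\Lambda|\geq l_0$ cannot be dropped, as the two-site example of Aizenman and Warzel \cite{AW} shows. Take $H_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\omega_1,\omega_2$ uniform on $[-1,1]$. The eigenvalues are $\frac12(\omega_1+\omega_2)\pm(1+\frac14(\omega_1-\omega_2)^2)^{1/2}$, and they lie within $\epsilon$ of $\pm1$ with probability of order $\epsilon^{3/2}$. This also shows that Theorem~\ref{higher} fails for $s>1/2$.
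\end{rem}

We now compare with earlier work. For the Anderson model in the localized regime, Klopp \cite{K11} gives the bound $C(l/L)^{2d}e^{(\log L)^\beta}$, $\beta>1/2$, for windows of width $L^{-d}$, when $d=1$ or $|F-G|>2d$. His method was adapted to other discrete models in \cite{T14,S13}, to finite-rank perturbations with $|F-G|>4d$ in \cite{HKS}, and to the continuum in \cite{S14}, where it yields at best $\gamma<1/3$ in \eqref{old}. In \cite{S15}, Shirley removed the covering condition for continuous $q\geq0$ and $W=0$, outside a discrete set of energies and with no gain in the exponent.

Aizenman and Warzel \cite{AW} proved a product bound for eigenvalues whose eigenfunctions have distinct profiles. They asked whether the singularity in their two-site example is smoothed out in larger systems. Theorem~\ref{main} answers this affirmatively in dimension one. Theorem~\ref{minami} was known for the Anderson model \cite{Mi,CGK}, and a Minami estimate for some discrete alloy-type models is in \cite{TV}. For general one-dimensional models, the estimates of \cite{K14,S13} assume localization and lose in the exponent. The recent work \cite{Han} on Poisson statistics for Bernoulli potentials concerns laws excluded by (R).

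The independence in Theorem~\ref{intro2} was raised as a question in \cite{K11}, and it is asserted in the preprint \cite{Kr}. The argument there applies the Minami estimate to the union of two distant intervals. That estimate is proved for a single interval, and the two-site example shows that it can fail for such unions. Theorem~\ref{higher} supplies the missing bound. We do not claim that its exponent is optimal for large boxes of $\Z^d$; when $|F-G|>2d$, the exponent in \cite{K11} is better.

The proofs in \cite{K11,S14,S15} compare the gradients of two eigenvalues. We show instead that the transfer matrices of a block of fixed length, at $n$ distinct energies, have a bounded \emph{joint} density on $SL_2(\R)^n$. Up to a constant, they can then be integrated as if they were independent, and a Kac--Rice formula gives \eqref{mainineq}. Smoothing by convolution on $SL_2(\R)$ was used at one energy by Simon and Taylor \cite{ST}. The passage from analytic curves to $L^p$ densities follows an idea of Ricci and Stein \cite{RS}. Theorem~\ref{minami} adapts the idea of \cite{CGK} of bounding $\cN_\Lambda(J)-1$ independently of the variables being averaged. Theorem~\ref{higher} combines \cite{AW} with fractional moments in the spirit of \cite{AM}.

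\section{Proof of Theorem~\ref{main}}\label{secmain}
We first cut the line into cells, each with its own \emph{active} random variables.

For \eqref{cont}, we may assume after a translation that $\supp q\subset[0,p]$ with $p\in\N$. The $i$-th cell is $[pi,p(i+1)]$ and its only active variable is $\omega_{pi}$. We put $k=1$. Transfer matrices act on the Cauchy data $(u,u')$.

For \eqref{disc}, we may assume that $\min\supp q=0$. In both cases there are $k\geq1$ and $h\geq3$ with
\begin{equation}\label{cover}
\bigcup_{j=0}^{k-1}(\supp q+N_0j)=\{0,\dots,h-1\}.
\end{equation}
Let $p\geq h$ be a multiple of $N_0$. The $i$-th cell is $\{pi,\dots,pi+p-1\}$ and its active variables are $\omega_{pi/N_0+j}$, $0\leq j<k$. Transfer matrices act on the data $(u(x),b_xu(x-1))$, so they have determinant one.

The active variables of a cell do not affect the other cells. Once the remaining variables are frozen, the transfer matrix across a cell is a function
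\[
T(E,\tau,w)\in SL_2(\R)
\]
of the energy, of the active variables $\tau\in\R^k$, and of a background $w$. The background ranges over a compact metric space $\mathcal W$. For \eqref{disc}, it lists the coefficients $b_x$ and the frozen potential on the cell. For \eqref{cont}, it is the frozen potential, and $\mathcal W$ is a ball of $L^\infty(0,p)$ with the weak-$*$ topology.

The function $T$ is entire in $(E,\tau)$ and jointly continuous on $\C\times\C^k\times\mathcal W$. For \eqref{cont}, continuity follows by applying the Arzel\`a--Ascoli theorem to the solutions and passing to the limit in their integral equation.

Only the following lemma depends on the model. It is proved in Sections~\ref{seccont} and~\ref{secdisc}.

\begin{lem}\label{key}
Fix $w\in\mathcal W$.
\begin{itemize}
\item[(a)] If $E\in\R$, there is no line $\mathcal D\subset\C^2$ such that $T(E,\tau,w)\mathcal D$ is independent of $\tau\in\R^k$.
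\item[(b)] If $E_1\neq E_2$ are real, there is no $B\in GL_2(\R)$ such that $T(E_1,\tau,w)\,B\,T(E_2,\tau,w)^{-1}$ is independent of $\tau\in\R^k$.
\end{itemize}
\end{lem}

Let $\mathcal G=SL_2(\R)^n$. This is a unimodular group of dimension $3n$. We denote its Lie algebra by $\mathfrak g$ and its Haar measure by $|\cdot|$.

\begin{lem}\label{rank}
Let $E_1,\dots,E_n$ be distinct, let $w_1,\dots,w_{3n}\in\mathcal W$, and put $g_i(\tau)=(T(E_j,\tau,w_i))_{j\leq n}\in\mathcal G$. Then
\[
\Phi(\tau_1,\dots,\tau_{3n})=g_{3n}(\tau_{3n})\cdots g_1(\tau_1)
\]
has rank $3n$ at some point of $\R^{3nk}$.
\end{lem}
\begin{proof}
Fix $i$. Let $\mathfrak h\subset\mathfrak g$ be the Lie algebra generated by the elements $X_a(\tau)=g_i(\tau)^{-1}\partial_ag_i(\tau)$, for $1\leq a\leq k$ and $\tau\in\R^k$. We first show that $\mathfrak h=\mathfrak g$.

A proper subalgebra of $\mathfrak{sl}_2(\R)$ is solvable, so it preserves a line $\mathcal D\subset\C^2$. If the $j$-th projection of $\mathfrak h$ were proper, $T(E_j,\tau,w_i)\mathcal D$ would be constant. By Lemma~\ref{key}(a), every projection is therefore onto.

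Since $\mathfrak{sl}_2(\R)$ is simple, Goursat's lemma shows that the projection of $\mathfrak h$ to two factors $j\neq j'$ is either onto or the graph of an automorphism. Every automorphism is the conjugation by some $B\in GL_2(\R)$. In the second case, the components of $X_a$ satisfy $X_a^{(j)}B=BX_a^{(j')}$. All derivatives of $T(E_j,\tau,w_i)BT(E_{j'},\tau,w_i)^{-1}$ then vanish, contrary to Lemma~\ref{key}(b).

Hence, for $j'\neq j$, the ideal $\{X\in\mathfrak h:X^{(j')}=0\}$ of $\mathfrak h$ projects onto the $j$-th factor. Take iterated brackets of these ideals, one for each $j'\neq j$. As $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, we find that $\mathfrak h$ contains the $j$-th factor. Thus $\mathfrak h=\mathfrak g$. (This last step is Ribet's lemma \cite{Ri}.)

Now let $r_i$ be the maximal rank of $\Phi_i=g_i\cdots g_1$, with $\Phi_0=1$ and $r_0=0$. Clearly $r_i\geq r_{i-1}$. Suppose that $r_i=r_{i-1}$. Near a point of maximal rank, the image of $\Phi_{i-1}$ is a submanifold $S$ of dimension $r_{i-1}$. Let $x\in S$ and $\tau\in\R^k$. At a corresponding point, the range of $d\Phi_i$ is the left translate by $g_i(\tau)$ of
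\[
T_xS+\sum_a\R\,X_a(\tau)x .
\]
So all the right-invariant fields $x\mapsto X_a(\tau)x$ are tangent to $S$, and so are their brackets. Since $\mathfrak h=\mathfrak g$, we get $r_{i-1}=3n$. The ranks therefore increase strictly until they reach $3n$.
\end{proof}

We may assume $\delta\leq1$. Let $K'$ be the closed $1$-neighbourhood of $K$, and let $\mathcal E$ be the compact set of $(E_j)\in(K')^n$ with $|E_j-E_{j'}|\geq\delta/2$ for $j\neq j'$.

\begin{prop}\label{density}
There exist $m\in\N$ and $C>0$ with the following property. For all $(E_j)\in\mathcal E$ and all backgrounds, the $n$-tuple of transfer matrices across $m$ consecutive cells, at the energies $E_1,\dots,E_n$, has a density on $\mathcal G$ bounded by $C$.
\end{prop}
\begin{proof}
Consider first $3n$ cells, and let $Q=[-M,M]^{3nk}$. Write the vectors $\Phi^{-1}\partial_a\Phi$ in a fixed basis of $\mathfrak g$. The $3n\times3n$ minors of the resulting matrix are entire functions of $\tau$, and they depend continuously on the parameter in $\mathcal E\times\mathcal W^{3n}$.

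By Lemma~\ref{rank} and compactness, there is $c_0>0$ such that, for each parameter, some minor $\mathcal J$ satisfies $\sup_Q|\mathcal J|\geq c_0$. Lemma~\ref{sublevel} gives
\[
|\{\tau\in Q:|\mathcal J(\tau)|<t\}|\leq Ct^\alpha\qquad(0<t\leq1).
\]
Here and below, the constants do not depend on the parameter.

Fix all coordinates except the $3n$ that correspond to $\mathcal J$. The Jacobian of the restricted map with respect to Haar measure is a constant multiple of $|\mathcal J|$. Where $|\mathcal J|\geq t$, its differential satisfies $|d\Phi(\xi)|\geq ct|\xi|$. Its second derivatives are bounded, so it is injective on every cube of side $c't$ that meets $\{|\mathcal J|\geq t\}$. We need $O(t^{-3n})$ such cubes. Changing variables in each, we obtain for every Borel set $S\subset\mathcal G$
\[
|Q\cap\Phi^{-1}(S)|\leq Ct^\alpha+Ct^{-3n-1}|S|.
\]
Optimize in $t$ and use (R) with H\"older's inequality. This gives $\Pro(\Phi\in S)\leq C|S|^\kappa$ for some $\kappa\in(0,1)$.

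So $\Phi$ has a density $\varphi$, and the choice $S=\{\varphi>\lambda\}$ yields $|\{\varphi>\lambda\}|\leq(C/\lambda)^{1/(1-\kappa)}$. Fix an integer $e>1/\kappa$. Since $\int\varphi=1$, it follows that $\|\varphi\|_{e/(e-1)}\leq C$.

Take $m=3ne$. The law across $m$ cells is a convolution of $e$ such densities. Young's inequality on the unimodular group $\mathcal G$ gives
\[
\|\varphi_1*\dots*\varphi_e\|_\infty\leq\prod_i\|\varphi_i\|_{e/(e-1)}\leq C.\qedhere
\]
\end{proof}

We can now count eigenvalues. A \emph{block} is a union of $m$ consecutive cells. Put $l_0=(m+2)p$. If $|\Lambda|\geq l_0$, cut $\Lambda$ into $\nu\leq|\Lambda|$ consecutive intervals, each of length at most $(2m+2)p$ and each containing a block. Condition on all variables other than the active variables of these $\nu$ blocks. The bounds below are uniform in this conditioning.

The transfer matrices $A_1(E),\dots,A_\nu(E)$ across these intervals are independent analytic functions of $E$. For some constant $R$, they satisfy $\|A_i\|,\|A_i'\|\leq R$ on $K'$. Let $\mathcal B=\{A\in SL_2(\R):\|A\|\leq R\}$. By Proposition~\ref{density} and the invariance of Haar measure, for $(E_j)\in\mathcal E$,
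\begin{equation}\label{dom}
\text{the law of }(A_i(E_j))_{j\leq n}\text{ is at most }C\prod_{j=1}^n\one_{\mathcal B}(A^{(j)})\,dA^{(j)}.
\end{equation}

The eigenvalues of $H_\omega(\Lambda)$ are simple. They are the zeros of
\[
f(E)=\langle z,A_\nu(E)\cdots A_1(E)y\rangle,
\]
where the non-zero vectors $y,z\in\R^2$ encode the boundary conditions. Put $y_i=A_{i-1}\cdots A_1y$ and $z_i=A_{i+1}^T\cdots A_\nu^Tz$. Then $f=\langle z_i,A_iy_i\rangle$ for each $i$, and
\[
|f'|=\Big|\sum_i\langle z_i,A_i'y_i\rangle\Big|\leq R\sum_i|y_i||z_i|.
\]
For $\epsilon>0$, define a function of the matrices $A_1,\dots,A_\nu$ by
\[
F_i^\epsilon=\frac{|y_i||z_i|}{2\epsilon}\,\one\big(|\langle z_i,A_iy_i\rangle|<\epsilon\big),
\]
and write $F_i^\epsilon(E)$ for its value at $A_1(E),\dots,A_\nu(E)$. For small $\epsilon$, a neighbourhood of an isolated zero of $f$ contributes at least $2\epsilon$ to $\int\one(|f|<\epsilon)|f'|\,dE$. Thus, for open $O\subset K'$,
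\begin{equation}\label{KR}
\cN_\Lambda(O)\leq R\liminf_{\epsilon\to0}\sum_{i=1}^\nu\int_OF_i^\epsilon(E)\,dE .
\end{equation}

We claim that, whatever the values of the matrices other than $A_i$,
\begin{equation}\label{haar}
\int_{\mathcal B}F_i^\epsilon\,dA_i\leq R|\mathcal B|/2 .
\end{equation}
Indeed, $y_i$ and $z_i$ do not depend on $A_i$, and $|Ay_i|\geq|y_i|/R$ for $A\in\mathcal B$. So the proportion of rotations $\rho$ with $|\langle z_i,\rho Ay_i\rangle|<\epsilon$ is at most $R\epsilon/(|y_i||z_i|)$. Haar measure on $\mathcal B$ is invariant under $A\mapsto\rho A$, and \eqref{haar} follows.

Fix $(E_j)\in\mathcal E$ and indices $i_1,\dots,i_n$, not necessarily distinct. Let $\mathcal I=\{i_1,\dots,i_n\}$. Condition on the blocks outside $\mathcal I$, and apply \eqref{dom} to the at most $n$ blocks in $\mathcal I$. The factor $F^\epsilon_{i_j}(E_j)$ involves only matrices at the energy $E_j$. The resulting integral therefore splits, and the conditional expectation of $\prod_jF^\epsilon_{i_j}(E_j)$ is at most
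\[
C^{|\mathcal I|}\prod_{j=1}^n\int_{\mathcal B^{\mathcal I}}F^\epsilon_{i_j}\prod_{i\in\mathcal I}dA_i^{(j)} .
\]
In the $j$-th factor, integrate first over $A_{i_j}^{(j)}$ and use \eqref{haar}. We obtain $\E\prod_jF^\epsilon_{i_j}(E_j)\leq C$, with $C$ independent of $\epsilon$, $\nu$, the indices and the energies.

Finally, let $O_j\supset I_j$ be an open set contained in the $\delta/4$-neighbourhood of $I_j$. Then $O_1\times\dots\times O_n\subset\mathcal E$. By \eqref{KR} and Fatou's lemma,
\[
\E\prod_j\cN_\Lambda(I_j)\leq C\nu^n\prod_j|O_j|.
\]
Letting $|O_j|\to|I_j|$ proves Theorem~\ref{main}, subject to Lemma~\ref{key}.

\subsection{Proof of Lemma~\ref{key} for continuous models}\label{seccont}
The equation on a cell is
\begin{equation}\label{ode}
u''=(w-E+\tau q)u\qquad\text{on }[0,p].
\end{equation}
Its transfer matrix from $0$ to $x$ is entire in $\tau$, of order at most $1/2$. We omit $w$ from the notation.

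\medskip\noindent\emph{Proof of \textup{(a)}.}
(A closely related statement is due to Killip and Sims \cite{KS}.) Suppose that $T(E,\tau)y=\lambda(\tau)T(E,0)y$ for some $y\in\C^2\setminus\{0\}$ and all real $\tau$, hence all complex $\tau$. The function $\lambda$ is entire, has no zeros and has order less than one. So $\lambda\equiv1$.

Taking the real or imaginary part, we may assume that $y$ is real. Impose the boundary conditions given by $y$ at $0$ and by $T(E,0)y$ at $p$. Then \eqref{ode} has a non-trivial solution for every $\tau\in\C$. This contradicts Lemma~\ref{nonreal}.

\medskip\noindent\emph{Proof of \textup{(b)}.}
Suppose that $B$ exists. Let $Y_j(x,\tau)$ be the transfer matrix from $0$ to $x$ at energy $E_j$. As in proofs of the Borg--Marchenko theorem (see \cite{Be}), we study
\[
P(x,\tau)=Y_1(x,\tau)\,B\,Y_2(x,\tau)^{-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Both $P(0,\tau)$ and $P(p,\tau)$ are independent of $\tau\in\C$, and $\det P=\det B\neq0$.

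\smallskip\noindent\emph{Step 1: $b(x,\tau)$ is a polynomial in $\tau$, of degree bounded uniformly in $x$.}
Let $\phi_1,\psi_1$ solve \eqref{ode} at energy $E_1$, with data $(1,1)$ at $0$ and $(1,-1)$ at $p$ respectively. Put $F=\phi_1'\psi_1-\phi_1\psi_1'$. Applying $P(x,\tau)^{-1}$ to their Cauchy data gives solutions $\phi_2,\psi_2$ at energy $E_2$. The data of $\phi_2$ at $0$ and of $\psi_2$ at $p$ do not depend on $\tau$. Where $F\neq0$,
\[
P=\begin{pmatrix}\phi_1&\psi_1\\\phi_1'&\psi_1'\end{pmatrix}\begin{pmatrix}\phi_2&\psi_2\\\phi_2'&\psi_2'\end{pmatrix}^{-1},
\qquad\text{so}\qquad b=\det B\;\frac{\phi_1\psi_2-\psi_1\phi_2}{F}.
\]
Lemma~\ref{growth} gives $|b(x,it)|\leq C|t|^{D_0}$ for large real $|t|$, uniformly in $x$. Since $b(x,\cdot)$ has order at most $1/2$, the Phragm\'en--Lindel\"of principle in the two half-planes shows that it is a polynomial of degree at most $D_0$.

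\smallskip\noindent\emph{Step 2: the leading coefficient vanishes on the support of $q$.}
Put $V_j=w-E_j+\tau q$ and $\eta=E_2-E_1\neq0$. Differentiating $P$ in $x$ gives
\begin{equation}\label{system}
a'=c-V_2b,\qquad b'=d-a,\qquad c'=V_1a-V_2d,\qquad d'=V_1b-c .
\end{equation}
In particular,
\begin{equation}\label{system2}
(a+d)'=\eta b,\qquad b''=(V_1+V_2)b-2c .
\end{equation}

Let $S$ be the essential support of $q$ and $x_0=\min S$. Then $P(x_0,\tau)$ is independent of $\tau$. Choose a density point $x_1>x_0$ of $\{q\neq0\}$ and put $J=[x_0,x_1]$. We take $x_1$ so close to $x_0$ that no non-trivial solution of $u''=(w-E_j)u$, $j=1,2$, has two zeros in $J$.

If $b$ vanished on $J\times\C$, then \eqref{system} and \eqref{system2} would give $a=d$, $c=0$ and $0=c'=\eta a$ there. This is impossible, since $\det P\neq0$.

Denote Taylor coefficients in $\tau$ by subscripts, and let $m\geq0$ be the largest index with $b_m\not\equiv0$ on $J$. By \eqref{system} and \eqref{system2}, on $J$ the functions $a+d$ and $d-a$ have degree at most $m$ in $\tau$. The function $c$ has degree at most $m+1$, and $c_{m+1}=qb_m$ almost everywhere. The coefficient of $\tau^{2m+1}$ in the constant $ad-bc$ is thus $-qb_m^2$. So $qb_m^2=0$ almost everywhere on $J$.

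The function $b_m$ is $C^1$, and $S\cap J$ has no isolated point. Hence
\begin{equation}\label{double}
b_m=b_m'=0\qquad\text{on }S\cap J.
\end{equation}

\smallskip\noindent\emph{Step 3: it also vanishes on the gaps.}
Let $(x_-,x_+)$ be a component of $J\setminus S$. On this interval, $P_m$ solves \eqref{system} with $q=0$. By \eqref{double}, $P_m(x_-)=\left(\begin{smallmatrix}\alpha&0\\\gamma&\alpha\end{smallmatrix}\right)$ for some $\alpha,\gamma$.

Let $u_j,v_j$ solve $u''=(w-E_j)u$ with data $(1,0)$ and $(0,1)$ at $x_-$. Then $v_j>0$ on $(x_-,x_+]$, and solving \eqref{system} gives
\[
\frac{b_m}{v_1v_2}=\alpha\Big(\frac{u_2}{v_2}-\frac{u_1}{v_1}\Big)-\gamma,
\qquad
\Big(\frac{b_m}{v_1v_2}\Big)'=\alpha\Big(\frac1{v_1^2}-\frac1{v_2^2}\Big).
\]
By \eqref{double}, both expressions vanish at $x_+$.

On the other hand, $(v_1'v_2-v_1v_2')'=\eta v_1v_2$. So $v_1/v_2$ is strictly monotone and tends to $1$ at $x_-$, whence $v_1(x_+)\neq v_2(x_+)$. It follows that $\alpha=0$, and then $\gamma=0$. Thus $b_m\equiv0$ on $J$, contrary to the choice of $m$. \qed

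\subsection{Proof of Lemma~\ref{key} for discrete models}\label{secdisc}
By \eqref{cover}, we can choose $\xi\in\R^k$ such that $a(x)=\sum_j\xi_jq(x-N_0j)$ is non-zero for all $0\leq x<h$. We restrict to $\tau=t\xi$ and let $t\to+\infty$. The sites $h,\dots,p-1$ contribute a left factor independent of $t$. This factor affects neither statement, and we discard it.

The direction of the data of a solution is $m_x=b_xu(x-1)/u(x)\in\C\cup\{\infty\}$. With $W_0$ the frozen potential, it satisfies
\[
m_x=E-W_0(x)-t\,a(x)-\frac{b_{x+1}^2}{m_{x+1}}\qquad(0\leq x<h).
\]
Fix $m_h$. If $m_h\neq0$, downward induction gives $m_x=-a(x)t+O(1)$ for $x\leq h-1$. If $m_h=0$, then $m_{h-1}=\infty$ and the same holds for $x\leq h-2$. In neither case is $m_0$ independent of $t$. This proves (a).

Suppose that $T(E_1,t\xi)BT(E_2,t\xi)^{-1}=B'$ for all $t$. Choose a real vector $y$ such that $B'y$ and $y$ both have finite non-zero directions. Let $m_x$ and $\tilde m_x$ be the directions of the solutions at energies $E_1$ and $E_2$ whose data at $h$ are $B'y$ and $y$. Then $m_0=\mathcal M(\tilde m_0)$, where $\mathcal M$ is the M\"obius map induced by $B$.

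The differences $\Delta_x=m_x-\tilde m_x$ satisfy
\[
\Delta_x=E_1-E_2+\frac{b_{x+1}^2\Delta_{x+1}}{m_{x+1}\tilde m_{x+1}} .
\]
Hence $\Delta_{h-1}$ is constant, and $\Delta_x\to E_1-E_2$ for $x\leq h-2$. Since $h\geq3$, this applies to $x=1$, and so
\begin{equation}\label{asym}
t^2\big(\Delta_0-(E_1-E_2)\big)\longrightarrow(E_1-E_2)\,b_1^2/a(1)^2\neq0 .
\end{equation}
In particular, $\mathcal M(\tilde m_0)-\tilde m_0$ converges while $|\tilde m_0|\to\infty$. So $\mathcal M$ is a translation and $\Delta_0$ is constant. This contradicts \eqref{asym} and proves (b). \qed

\section{Proof of Theorem~\ref{minami}}
We keep the notation and the conditioning of Section~\ref{secmain}, with $n=1$. For a non-vanishing analytic function $v:J\to\R^2$, let $\len(v)$ be the length of the curve that its direction traces in $\R/\pi\Z$. With $e_\theta=(\cos\theta,\sin\theta)$,
\[
\len(v)=\int_0^\pi\#\{E\in J:\langle e_\theta,v(E)\rangle=0\}\,d\theta .
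\]
The functions $\langle e_\theta,y_i\rangle$ and $\langle e_\theta,z_i\rangle$ are either constant or of the same form as $f$, with fewer blocks. The bound obtained from \eqref{KR} and \eqref{haar} applies to their isolated zeros. Therefore
\begin{equation}\label{lengths}
\E\big[\len(y_i)+\len(z_i)\big]\leq C\nu|J| .
\end{equation}

At the right end of the $i$-th interval, the solution satisfying the left boundary condition has data $A_iy_i$. The solution satisfying the right boundary condition has data orthogonal to $z_i$. By Sturm's monotonicity of Pr\"ufer angles, the angle between these two directions is strictly monotone in $E$. It belongs to $\pi\Z$ exactly at the eigenvalues. Since $A_i$, $A_i^{-1}$ and $A_i'$ are bounded, we get, for every $i$,
\[
(\cN_\Lambda(J)-1)_+\leq\frac{\len(A_iy_i)+\len(z_i)}{\pi}\leq C\big(|J|+\len(y_i)+\len(z_i)\big)=:Z_i .
\]

The variable $Z_i$ does not depend on the $i$-th block. Integrating first over that block, \eqref{dom}, \eqref{haar} and \eqref{lengths} give
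\[
\E[F_i^\epsilon(E)Z_i]\leq C\,\E Z_i\leq C\nu|J|.
\]
For open $O$ with $I\subset O\subset K'$, \eqref{KR} and Fatou's lemma now yield
\[
\E\big[\cN_\Lambda(I)(\cN_\Lambda(J)-1)\big]\leq R\liminf_{\epsilon\to0}\sum_i\int_O\E[F_i^\epsilon(E)Z_i]\,dE\leq C\nu^2|O||J| .
\]
It remains to let $|O|\to|I|$. \qed

\section{Proof of Theorem~\ref{higher}}
The spectrum lies in an interval depending only on $D$ and $M$. We may assume that $I$ and $J$ are non-empty subintervals of it, so that $\delta\leq C$. By Wegner's estimate $\E\cN_\Lambda(I)\leq M|\Lambda||I|$, we may also assume $0<|\Lambda||J|\leq1$.

We use the following case of \cite[Theorem 3.1]{AW}.

\begin{prop}[Aizenman--Warzel]\label{AWprop}
Let $\theta>0$. With probability at least $1-2\theta^{-1}M^2|\Lambda|^2|I||J|$, all normalized eigenvectors $u,v$ with eigenvalues in $I$ and $J$ respectively satisfy
\[
\sum_{x,y\in\Lambda}\big||u(x)|^2|v(y)|^2-|u(y)|^2|v(x)|^2\big|<\theta .
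\]
\end{prop}

What remains is the case of eigenvectors with similar profiles, which we treat at a single site. Fix $x\in\Lambda$. Let $H^x$ be the restriction of $H_\omega(\Lambda)$ to $\Lambda\setminus\{x\}$, let $S=\{y\neq x:H_0(y,x)\neq0\}$, and let $t=(H_0(y,x))_{y\neq x}$. By Schur's formula,
\[
(H_\omega(\Lambda)-\zeta)^{-1}(x,x)=\frac1{\omega_x-\Sigma(\zeta)},\qquad
\Sigma(\zeta)=\zeta-H_0(x,x)+t^T(H^x-\zeta)^{-1}t .
\]
The function $\Sigma$ does not depend on $\omega_x$.

\begin{lem}\label{self}
Let $E\in\R$ and $\operatorname{Im}z>0$, both in a fixed bounded set. For $0<s<1/2$,
\[
\E|\Sigma(z)-\Sigma(E)|^{-s}\leq C|z-E|^{-s},
\]
where $C$ depends only on $s$, $D$, $M$ and the bounded set.
\end{lem}
\begin{proof}
Almost surely, all principal submatrices of $H_\omega(\Lambda)-E$ are invertible. Let $\zeta\in\{E,z\}$. Let $H^S$ be the restriction to $\Lambda\setminus(S\cup\{x\})$, and let $U$ be the set of sites of $\Lambda\setminus(S\cup\{x\})$ adjacent to $S$. Then $|U|\leq D^2$. Let $\Gamma=\Gamma(\zeta)$ be the $U\times U$ block of $(H^S-\zeta)^{-1}$. The $S\times S$ block of $(H^x-\zeta)^{-1}$ is the inverse of
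\[
\operatorname{diag}(\omega_y)_{y\in S}+(H_0)_{SS}-\zeta-(H_0)_{SU}\,\Gamma(\zeta)\,(H_0)_{US}.
\]
Let $p_\zeta$ be the determinant of this matrix, and put
\[
\mathcal Q=p_zp_E\,(\Sigma(z)-\Sigma(E)).
\]
By Cramer's rule, $\mathcal Q$ is a polynomial in $(\omega_y)_{y\in S}$ of degree at most two in each variable. The cofactors have total degree less than $|S|$. Hence \emph{the coefficient of $\prod_{y\in S}\omega_y^2$ in $\mathcal Q$ is $z-E$}, whatever the other variables. Writing $\E_S$ for the average over $(\omega_y)_{y\in S}$, Lemma~\ref{monic} gives
\begin{equation}\label{Q}
\E_S|\mathcal Q|^{-s}\leq C|z-E|^{-s}.
\end{equation}

Next we bound $p_\zeta$. By the Laplace and Cauchy--Binet expansions, it is a linear combination, with bounded coefficients, of the minors of $\Gamma$ (the empty minor being $1$). The squared moduli of these minors add up to $\det(1+\Gamma^*\Gamma)$. Since $\operatorname{Im}\Gamma\geq0$, we have $1+\Gamma^*\Gamma\leq(\Gamma+i)^*(\Gamma+i)$. Therefore
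\[
|p_\zeta|\leq C|\det(\Gamma+i)|\leq C\sum_{U'\subset U}|\det\Gamma_{U'U'}|=:C\,\Theta(\zeta).
\]
The quantity $\Theta(\zeta)$ does not depend on $(\omega_y)_{y\in S}$.

By Schur's formula again, $1/\det\Gamma_{U'U'}$ is a polynomial of degree one in each $\omega_y$, $y\in U'$, in which $\prod_{y\in U'}\omega_y$ has coefficient $1$. As $2s<1$, Lemma~\ref{monic} gives $\E\,\Theta(\zeta)^{2s}\leq C$. With \eqref{Q} and the Cauchy--Schwarz inequality,
\[
\E|\Sigma(z)-\Sigma(E)|^{-s}\leq C\,\E\big[\Theta(z)^s\Theta(E)^s\,\E_S|\mathcal Q|^{-s}\big]\leq C|z-E|^{-s}.\qedhere
\]
\end{proof}

We now prove the theorem. Apply Proposition~\ref{AWprop} with $\theta=1/2$. The exceptional probability is $4M^2|\Lambda|^2|I||J|$, which is within the claimed bound. Outside the exceptional event, suppose that $u$ and $v$ are normalized eigenvectors with eigenvalues in $I$ and $J$. The triangle inequality in the sum over $y$ gives
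\[
\sum_x\big||u(x)|^2-|v(x)|^2\big|<1/2.
\]
The set $X=\{x:|v(x)|^2\geq1/(4|\Lambda|)\}$ carries at least $3/4$ of the mass of $|v|^2$. It therefore carries at least $1/4$ of the mass of $|u|^2$. If $\sigma_x$ denotes the spectral measure of $H_\omega(\Lambda)$ at the site $x$, we conclude that
\[
1\leq4\sum_x\sigma_x(I)\,\one\Big(\sigma_x(J)\geq\frac1{4|\Lambda|}\Big).
\]
It thus suffices to bound the expectation of each summand by $C|I|(|\Lambda||J|/\delta)^s$.

Let $z=E'+i|J|$, where $E'$ is the midpoint of $J$. Then
\[
\operatorname{Im}(H_\omega(\Lambda)-z)^{-1}(x,x)\geq\frac{\sigma_x(J)}{2|J|}.
\]
So $\sigma_x(J)\geq1/(4|\Lambda|)$ implies $|\omega_x-\Sigma(z)|\leq\rho$, where $\rho=8|\Lambda||J|$.

The atoms of $\sigma_x$ are the solutions of $\Sigma(\lambda)=\omega_x$, with masses $1/\Sigma'(\lambda)$. The function $\Sigma$ is increasing between its poles. The change of variables $\omega_x=\Sigma(E)$ on each interval between poles gives
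\[
\int_\R\sigma_x(I)\,\one\big(|\omega_x-\Sigma(z)|\leq\rho\big)\,d\omega_x=\int_I\one\big(|\Sigma(E)-\Sigma(z)|\leq\rho\big)\,dE .
\]
The density of $\omega_x$ is at most $M$, and $|z-E|\geq\delta$ for $E\in I$. By Markov's inequality and Lemma~\ref{self}, the expectation of the summand is at most
\[
M\rho^s\int_I\E|\Sigma(z)-\Sigma(E)|^{-s}\,dE\leq C|I|(\rho/\delta)^s .
\]
This proves Theorem~\ref{higher}. \qed

\section{Application to spectral statistics}
\begin{proof}[Proof of Corollary~\ref{indep}]
Fix non-negative functions $\varphi_j\in C_c(\R)$. Put
\[
Y_{ij}=1-\exp\big(-\Xi_{L,i}^{E_j}(\varphi_j)\big)\in[0,1],\qquad\theta_i=|\Lambda^i|/|\Lambda_L|.
\]
The variable $Y_{ij}$ vanishes unless $H_\omega(\Lambda^i)$ has an eigenvalue within $C/|\Lambda_L|$ of $E_j$. By Theorem~\ref{main}, or by Wegner's estimate and Theorem~\ref{higher}, we have for large $L$
\[
\E Y_{ij}\leq C\theta_i,\qquad\E[Y_{ij}Y_{ij'}]\leq C\theta_i^{4/3}\quad(j\neq j').
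\]
By the Bonferroni inequalities, $\E\prod_j(1-Y_{ij})$ and $\prod_j\E(1-Y_{ij})$ both equal $1-\sum_j\E Y_{ij}+O(\theta_i^{4/3})$.

The boxes are independent and all factors lie in $[0,1]$. Hence
\[
\Big|\E\prod_{i,j}(1-Y_{ij})-\prod_j\E\prod_i(1-Y_{ij})\Big|\leq C\sum_i\theta_i^{4/3}\leq C\max_i\theta_i^{1/3}\longrightarrow0 .
\]
By (Dec), the joint Laplace functional of the $\Xi_L^{E_j}$ therefore has the same limit as the product of their Laplace functionals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro2}]
Minami \cite{Mi} proves that, if (FM) holds at $E$ and $N'(E)>0$, then $\Xi_L^E$ converges to a Poisson process of intensity $N'(E)$. He also proves (Dec) for a partition of $\Lambda_L$ into boxes of side of order $L^\alpha$, $0<\alpha<1$. His test functions are Poisson kernels; Wegner's estimate and density in $L^1$ extend the statement to $C_c(\R)$. Corollary~\ref{indep} now applies.
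\end{proof}

\appendix
\section{Small values of analytic functions}
Both lemmas are standard. We include the proofs because we need uniform constants.

\begin{lem}\label{sublevel}
Let $Q\subset\R^e$ be a compact cube. Let $\mathcal F$ be a locally uniformly bounded family of entire functions on $\C^e$, with $\sup_Q|\mathcal J|\geq c_0>0$ for all $\mathcal J\in\mathcal F$. There are $C,\alpha>0$ such that $|\{x\in Q:|\mathcal J(x)|<t\}|\leq Ct^\alpha$ for all $\mathcal J\in\mathcal F$ and $0<t\leq1$.
\end{lem}
\begin{proof}
Choose $x^*\in Q$ with $|\mathcal J(x^*)|\geq c_0$, and let $\rho$ be the diameter of $Q$. For a unit vector $\xi\in\R^e$, put $g(\zeta)=\mathcal J(x^*+\zeta\xi)$. By Jensen's formula, the number of zeros $\zeta_i$ of $g$ in $|\zeta|<2\rho$ is at most some $D_1\geq1$ depending only on $\mathcal F$ and $Q$.

Divide $g$ by the corresponding Blaschke product of this disc. The quotient has no zeros, is uniformly bounded, and has modulus at least $c_0$ at the origin. By Harnack's inequality, it is bounded below on $|\zeta|\leq\rho$. So $|g(\zeta)|\geq c\prod_i|\zeta-\zeta_i|$ there, and $\{\zeta\in[0,\rho]:|g(\zeta)|<t\}$ has measure at most $Ct^{1/D_1}$. Integrate in polar coordinates around $x^*$.
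\end{proof}

\begin{lem}\label{monic}
Let $\omega_1,\dots,\omega_e$ be independent, with densities bounded by $M$. Let $\mathcal Q$ be a complex polynomial of degree at most $k$ in each variable, in which $\prod_i\omega_i^k$ has coefficient $a\neq0$. If $0<ks<1$, then $\E|\mathcal Q|^{-s}\leq C(k,s,M)^e|a|^{-s}$.
\end{lem}
\begin{proof}
For $e=1$, factor $\mathcal Q$ and use H\"older's inequality together with $\sup_{\zeta\in\C}\E|\omega_1-\zeta|^{-ks}\leq C$. In general, apply this to the last variable. The coefficient of $\omega_e^k$ is a polynomial of the same kind in the other variables, so we conclude by induction.
\end{proof}

\section{Sturm--Liouville equations with an indefinite weight}
Here $w,q\in L^\infty(0,p)$ are real and $q\neq0$. Given real separated boundary conditions, we write $h_\tau=-d^2/dx^2+w+\tau q$. The first lemma is classical; see \cite{Mg}.

\begin{lem}\label{nonreal}
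Let $E\in\R$. There are only finitely many $\tau\in\C\setminus\R$ for which $E$ is an eigenvalue of $h_\tau$.
\end{lem}
\begin{proof}
By conjugation, it suffices to consider distinct values $\tau_1,\dots,\tau_e$ in the upper half-plane. Let $u_i$ be corresponding eigenfunctions. Symmetry gives
\[
\langle u_j,(h_0-E)u_i\rangle=-\tau_i\langle u_j,qu_i\rangle=-\bar\tau_j\langle u_j,qu_i\rangle .
\]
Since $\tau_i\neq\bar\tau_j$, the form of $h_0-E$ vanishes on the span of the $u_i$.

The $u_i$ are linearly independent. Indeed, if $\sum c_iu_i$ vanishes almost everywhere on $\{q\neq0\}$, so does its second derivative, and hence so does $\sum c_i\tau_iu_i$. Iterating and using the Vandermonde determinant, each $c_iu_i$ vanishes on a set of positive measure. Thus $c_i=0$.

By the min-max principle, $e$ is at most the number of eigenvalues of $h_0$ in $(-\infty,E]$.
\end{proof}

Let $\phi_E,\psi_E$ solve \eqref{ode} with data $(1,1)$ at $0$ and $(1,-1)$ at $p$ respectively. Put $F_E(\tau)=\phi_E'\psi_E-\phi_E\psi_E'$.

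\begin{lem}\label{growth}
Let $E\in\R$. Let $\phi,\psi$ solve \eqref{ode} at any two fixed real energies. Assume that the data of $\phi$ at $0$ and of $\psi$ at $p$ are independent of $\tau$. There are $C,D_0$ such that, for large real $|t|$ and all $x\in[0,p]$,
\[
|\phi(x,it)\psi(x,it)|\leq C|t|^{D_0}|F_E(it)| .
\]
\end{lem}
\begin{proof}
Choose $E_0<E$ with $w-E_0\geq1$. Write $\phi_0,\psi_0,F_0$ for the functions at energy $E_0$.

\smallskip\noindent\emph{Step 1: $|\phi\psi|\leq C|F_0|$ for $\tau=it$.}
The function $g=\operatorname{Re}(\phi_0'\bar\phi_0)-|\phi_0|^2$ vanishes at $0$. Since $itq$ is purely imaginary,
\[
g'=|\phi_0'|^2+(w-E_0)|\phi_0|^2-2\operatorname{Re}(\phi_0'\bar\phi_0)\geq|\phi_0'-\phi_0|^2\geq0 .
\]
Hence $|\phi_0|$ is increasing and $\operatorname{Re}(\phi_0'/\phi_0)\geq1$. Symmetrically, $\operatorname{Re}(\psi_0'/\psi_0)\leq-1$. It follows that $|F_0|\geq2|\phi_0\psi_0|$.

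Let $E'$ be the energy of $\phi$, and put $v=\phi/\phi_0$. Then $(\phi_0^2v')'=(E_0-E')\phi_0^2v$. As $|\phi_0|$ increases from $1$,
\[
|v'(x)|\leq|v'(0)|+|E'-E_0|\int_0^x|v| .
\]
Gronwall's lemma gives $|\phi|\leq C|\phi_0|$, uniformly in $t$. In the same way, $|\psi|\leq C|\psi_0|$.

\smallskip\noindent\emph{Step 2: $|F_0(it)|\leq C|t|^{D_0}|F_E(it)|$.}
Use the boundary conditions $u'(0)=u(0)$ and $u'(p)=-u(p)$. Then $F_E(\tau)=0$ if and only if $E$ is an eigenvalue of $h_\tau$, and $h_0-E_0\geq1$. For real $\tau$, let $\lambda_1(\tau)<\lambda_2(\tau)<\dots$ be the eigenvalues of $h_\tau$. They are simple and analytic in $\tau$.

Let $s$ be a zero of $F_0$, with normalized eigenfunction $u$. Then
\[
-s\int q|u|^2=\langle u,(h_0-E_0)u\rangle>0.
\]
So $s$ is real and non-zero, and we may take $u$ real. The zero is simple, because $F_0'(s)=\int q\phi_0\psi_0$ is a non-zero multiple of $\int qu^2$. Moreover, if $\lambda_j(s)=E_0$, then $s\lambda_j'(s)=s\int qu^2<0$. Each $\lambda_j$ therefore takes the value $E_0$ at most once on each half-line.

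For all but finitely many $j$, we have $\lambda_j(0)>E$. For such $j$, the equality $\lambda_j(s)=E_0$ implies $\lambda_j(s')=E$ for some $s'$ strictly between $0$ and $s$. Since the eigenvalues are simple, $s\mapsto s'$ is injective. Thus all but finitely many zeros of $F_0$ are matched with distinct real zeros of $F_E$ of smaller modulus.

By Lemma~\ref{nonreal}, $F_E$ is not identically zero and has finitely many non-real zeros. Both $F_0$ and $F_E$ have order at most $1/2$. By Hadamard's theorem, each is a monomial times the product of the factors $1-\tau/s$ over its non-zero zeros $s$.

For real $s$, the quantity $|1-it/s|$ is at least $1$ and decreases with $|s|$. For each non-real zero, it is at least $1$ when $|t|$ is large. The unmatched zeros of $F_0$ contribute at most $C|t|^{D_0}$. Comparing the two products proves Step 2, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}
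\bibitem{AM} M.~Aizenman and S.~Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993), 245--278.
\bibitem{AW} M.~Aizenman and S.~Warzel, On the joint distribution of energy levels of random Schr\"odinger operators, \emph{J. Phys. A} 42 (2009), 045201; arXiv:0804.4231.
\bibitem{Be} C.~Bennewitz, A proof of the local Borg--Marchenko theorem, \emph{Comm. Math. Phys.} 218 (2001), 131--132.
\bibitem{CGK} J.-M.~Combes, F.~Germinet and A.~Klein, Generalized eigenvalue-counting estimates for the Anderson model, \emph{J. Stat. Phys.} 135 (2009), 201--216.
\bibitem{Han} Y.~Han, Poisson statistics for one-dimensional Anderson--Bernoulli Schr\"odinger operators, arXiv:2610.21268.
\bibitem{HKS} P.~D.~Hislop, M.~Krishna and C.~Shirley, Decorrelation estimates for random Schr\"odinger operators with non rank one perturbations, \emph{J. Spectr. Theory} 11 (2021), 63--89.
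\bibitem{KS} R.~Killip and R.~Sims, Absence of reflection as a function of the coupling constant, \emph{J. Math. Phys.} 47 (2006), 062102.
\bibitem{K11} F.~Klopp, Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime, \emph{Comm. Math. Phys.} 303 (2011), 233--260.
\bibitem{K14} F.~Klopp, Inverse tunneling estimates and applications to the study of spectral statistics of random operators on the real line, \emph{J. Reine Angew. Math.} 690 (2014), 79--113.
\bibitem{Kr} M.~Krishna, Decorrelation in local statistics for random operators, arXiv:2405.16389, version of May 2024.
\bibitem{Mi} N.~Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, \emph{Comm. Math. Phys.} 177 (1996), 709--725.
\bibitem{Mg} A.~B.~Mingarelli, A survey of the regular weighted Sturm--Liouville problem: the non-definite case, in \emph{Applied Differential Equations}, World Scientific, 1986.
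\bibitem{Ri} K.~Ribet, Galois action on division points of Abelian varieties with real multiplications, \emph{Amer. J. Math.} 98 (1976), 751--804.
\bibitem{RS} F.~Ricci and E.~M.~Stein, Harmonic analysis on nilpotent groups and singular integrals II, \emph{J. Funct. Anal.} 78 (1988), 56--84.
\bibitem{S13} C.~Shirley, Decorrelation estimates for random discrete Schr\"odinger operators in dimension one and applications to spectral statistics, \emph{J. Stat. Phys.} 158 (2015), 1298--1340.
\bibitem{S14} C.~Shirley, Decorrelation estimates for some continuous and discrete random Schr\"odinger operators in dimension one and applications to spectral statistics, arXiv:1409.8376.
\bibitem{S15} C.~Shirley, Decorrelation estimates for some continuous and discrete random Schr\"odinger operators in dimension one, without covering condition, arXiv:1505.06112.
\bibitem{ST} B.~Simon and M.~Taylor, Harmonic analysis on $SL(2,\R)$ and smoothness of the density of states in the one-dimensional Anderson model, \emph{Comm. Math. Phys.} 101 (1985), 1--19.
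\bibitem{TV} M.~Tautenhahn and I.~Veseli\'c, Minami's estimate: beyond rank one perturbation and monotonicity, arXiv:1210.3542.
\bibitem{T14} T.~P.~Trinh, Decorrelation estimates for a 1D tight binding model in the localized regime, arXiv:1212.3991.
\end{thebibliography}

\end{document}
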